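\documentclass{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Cv}{\mathsf{C}}
\newcommand{\Ln}{\mathsf{L}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\acan}{\mathcal{K}_{\X}^{\vee}}
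\newcommand{\tE}{\widetilde{E}}
\newcommand{\ps}{\sigma}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Elliptic log symplectic structures on Fano fourfolds:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A log symplectic fourfold is purely elliptic if its degeneracy hypersurface is normal and the modular vector field is nonzero at each singular point. We give a short proof of Pym's theorem that all such structures on $\PP^4$ belong to the Feigin--Odesskii family $q_{5,1}$, and that there are none on a smooth quadric or on the product of a line with a Fano hypersurface of $\PP^4$. The original theorem also excludes smooth cubic fourfolds. That assertion is false as stated: we show that it fails exactly when the equation of the cubic is a sum of two ternary cubics in separate variables, and we find all the purely elliptic structures in that case.
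\end{abstract}

\tableofcontents

\section{Introduction}

Among the Poisson structures on a Fano fourfold $\X$, the most accessible are the log symplectic ones, whose Pfaffian cuts out a reduced hypersurface $\D\subset\X$. Results about them usually begin by prescribing the singularities of $\D$. For instance, Lima and Pereira~\cite{LP} treated simple normal crossings in Picard rank one, and Matviichuk, Pym and Schedler~\cite{MPS} studied the deformations of normal crossings structures. Singularities of some kind are unavoidable, by a result of Gualtieri and Pym:

\begin{theorem}[\cite{GP}]\label{thm:GP}
For a log symplectic structure on a Fano fourfold $\X$, the singular scheme $\D_{sing}$ is nonempty. If it has dimension one, then its fundamental class is Poincar\'e dual to $c_1c_2-c_3$, where $c_i=c_i(\X)$.
\end{theorem}

In \cite{Pym}, Pym introduced the purely elliptic structures, for which $\D$ is singular along a disjoint union of elliptic curves; see Definition~\ref{def:ell}. His main result~\cite[Theorem 1.3]{Pym} identifies those on $\PP^4$, and asserts that none exist on smooth quadrics, on smooth cubics, or on certain products. The assertion about cubics cannot be proved as stated, because the Fermat cubic is a counterexample. In this paper, we give a short proof of all the other assertions, and we determine exactly which cubics are exceptions:

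\begin{restatable}{theorem}{mainthm}\label{thm:main}
The following statements hold.
\begin{enumerate}[noitemsep,topsep=4pt]
\item A purely elliptic log symplectic structure on $\PP^4$ is a Feigin--Odesskii structure of type $q_{5,1}$.
\item There is no purely elliptic log symplectic structure on a smooth quadric in $\PP^5$, or on $\PP^1\times\W$ for a smooth Fano hypersurface $\W\subset\PP^4$.
\item A smooth cubic in $\PP^5$ has a purely elliptic log symplectic structure if and only if its equation can be written as
\[
F(x_0,x_1,x_2)+G(y_0,y_1,y_2)=0.
\]
Each such structure is, for a suitable choice of these coordinates, one of the structures $\ps_{a,b}$ of Section~\ref{sec:split}, with $ab\neq0$.
\end{enumerate}
\end{restatable}

\begin{remark}
The exceptional cubics have two moduli, out of twenty. They are missed in \cite{Pym} because the proof of Lemma~5.5 there uses the vanishing of $\HH^1$ for the ideal sheaf of a smooth curve in $\PP^5$. This requires the curve to be connected, but in Proposition~5.7 the lemma is applied to two disjoint plane cubics. We do not know of an earlier correction. All our references to \cite{Pym} are to the arXiv version of July 2015.\qed
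\end{remark}

We keep Pym's overall plan, which is to combine Theorem~\ref{thm:GP} with the fact that $\D$ has transverse singularities of type $\tE_6$, $\tE_7$ or $\tE_8$. The three hard steps of his proof are replaced as follows.
\begin{itemize}[topsep=4pt]
\item The list of singularities is obtained in \cite{Pym} from a computation of local logarithmic de Rham cohomology, and the bracket is then determined by a Moser argument. We get what we need by taking the divergence of one vector field (Proposition~\ref{prop:local}).
\item An elliptic quartic of $\tE_8$ points in $\PP^4$ is excluded in \cite{Pym} by several pages of case analysis for a quadratic bracket on $\CC^5$. We observe that the anticanonical degree of a curve of $\tE_8$ points is always divisible by three (Lemma~\ref{lem:E8}), whereas for the quartic it would be twenty.
\item The identification with $q_{5,1}$ uses residues on a resolution of the secant variety in \cite{Pym}. We restrict bivector fields to secant lines instead (Lemma~\ref{lem:E6}). The same lemma classifies the structures on cubics.
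\end{itemize}

Three smaller arguments are adapted from \cite{Pym}, and are proved again below: straightening the modular vector field in order to apply Saito's criterion for quasi-homogeneity, showing that $\D$ contains the secant lines in the case of $\PP^4$, and lifting the equation of $\D$ from a cubic fourfold to $\PP^5$. For $\PP^4$, Lemma~\ref{lem:E6} is related to the uniqueness of Fisher's skew-symmetric syzygy matrix~\cite{Fisher}, which Polishchuk~\cite{Pol} identified with $q_{5,1}$; we do not need that uniqueness theorem.

Apart from standard material, the proof relies on Theorem~\ref{thm:GP}, on Saito's criterion (Theorem~\ref{thm:saito}), and on the fact that $q_{5,1}$ degenerates along a secant variety. All three predate \cite{Pym} and are used there as well. Section~\ref{sec:defs} contains the definitions and the counterexample, Section~\ref{sec:local} the local theory, and Section~\ref{sec:fano} the classification.

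\section{Definitions and examples}\label{sec:defs}

\subsection{Elliptic points}

Let $\X$ be a complex fourfold with a holomorphic Poisson bivector field $\ps$, and write $\{u,v\}=\ps(du,dv)$. We call $\ps$ \defn{log symplectic} if the anticanonical section $\ps^2\in\HH^0(\X,\acan)$ defines a nonempty reduced divisor $\D$. The singular scheme $\D_{sing}$ is cut out by a local equation $f$ of $\D$ and its first derivatives. A bivector field $\tau$ is \defn{tangent to $\D$} if $\tau(du,df)\in(f)$ for all local functions $u$. Hamiltonian flows preserve $\ps^2$, so $\ps$ is tangent to $\D$.

The \defn{modular vector field} of a local volume form $\mu$ is the derivation
\[
Z(u)=\dv_\mu\{u,\cdot\}.
\]
It preserves both $\ps$ and $\mu$, and a different choice of $\mu$ alters it by a Hamiltonian vector field~\cite{Weinstein}. Its value at a zero of $\ps$ is therefore independent of $\mu$.

\begin{definition}[\cite{Pym}]\label{def:ell}
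A point $p\in\D_{sing}$ is \defn{elliptic} if $\D$ is normal at $p$, $\ps(p)=0$ and $Z(p)\neq0$. The structure is \defn{purely elliptic} if all points of $\D_{sing}$ are elliptic.
\end{definition}

If $\X$ is Fano and $\ps$ is purely elliptic, then $\D$ is normal and, being ample, connected. Hence $\D$ is irreducible.

\subsection{Feigin--Odesskii structures}\label{sec:FO}

Let $\Cv\subset\PP^4$ be an elliptic normal quintic, i.e.~a smooth curve of genus one and degree five that spans $\PP^4$. Feigin and Odesskii~\cite{FO89,FO98} attach to $\Cv$ a Poisson structure $q_{5,1}(\Cv)$ on $\PP^4$, defined up to a nonzero factor. The family $q_{5,1}$ consists of these structures, with all their scalings. We need only one property: $q_{5,1}(\Cv)$ is generically symplectic, and its degeneracy hypersurface is the secant variety $\Sec(\Cv)$; see \cite[Section 8]{GP}. In particular, it is a nonzero bivector field tangent to $\Sec(\Cv)$.

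\subsection{Sums of two ternary cubics}\label{sec:split}

Let $F(x_0,x_1,x_2)$ and $G(y_0,y_1,y_2)$ be cubic forms, with partial derivatives $F_i$ and $G_j$. The fourfold $\X=\{F+G=0\}\subset\PP^5$ is smooth exactly when $F$ and $G$ define smooth plane curves, and we assume this. For $a,b\in\CC$, consider the product of two Jacobian Poisson brackets on $\CC^3\times\CC^3$, given by
\[
\{x_0,x_1\}=aF_2,\qquad \{y_0,y_1\}=bG_2,\qquad \{x_i,y_j\}=0
\]
and cyclic permutations of the indices. This bracket is quadratic, so it descends to $\PP^5$. Since $F$ and $G$ are Casimir functions, it restricts to a Poisson structure $\ps_{a,b}$ on $\X$ that is tangent to $\{F=G=0\}$.

\begin{proposition}\label{prop:split}
If $ab\ne0$, then $\ps_{a,b}$ is a purely elliptic log symplectic structure on $\X$, with $\D=\{F=G=0\}$.
\end{proposition}

\begin{proof}
Take a point $[x:y]\in\X$. By symmetry we may suppose that $x\neq0$, and then $dF(x)\neq0$. The construction is compatible with unimodular linear changes of $x$, so we may also suppose that $x_0\neq0$ and $F_2(x)\neq0$. The functions $w=x_1/x_0$ and $v_j=y_j/x_0$ are then local coordinates on $\X$, and $e=F_2/x_0^2$ is a unit. By the Leibniz rule,
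\begin{equation}\label{eq:split}
\{w,v_j\}=ae\,v_j,\qquad \{v_0,v_1\}=b\,G_2(v)\quad\text{and cyclically}.
\end{equation}
The Pfaffian is $abe\sum v_jG_j(v)=3abe\,G(v)$. Its zero divisor is reduced and is singular only along the curve $v=0$, so it is normal. On that curve the brackets \eqref{eq:split} vanish, while
\[
Z(w)=\sum_j\partial_{v_j}(ae\,v_j)=3ae\neq0.\qedhere
\]
\end{proof}

\section{The singular locus of a purely elliptic structure}\label{sec:local}

\subsection{Local structure}

We will use K.~Saito's criterion in the following form.

\begin{theorem}[\cite{Saito71}]\label{thm:saito}
Let $f$ be a germ of a holomorphic function on $(\CC^n,0)$ with an isolated critical point at $0$. If $f$ lies in the ideal generated by its partial derivatives, then in suitable coordinates $f$ is a polynomial satisfying $\sum r_ix_i\partial_if=f$, for rational weights $0<r_i\le\frac12$.
\end{theorem}

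Write $f_i=\partial_if$. At an isolated critical point these functions form a regular sequence, and so all relations among them are Koszul relations:
\begin{equation}\label{eq:koszul}
\sum_j g_jf_j=0\quad\Longrightarrow\quad g_j=\sum_i g_{ij}f_i\ \text{ for some }g_{ij}=-g_{ji}.
\end{equation}
This remains true when the coefficients depend on an additional variable.

\begin{proposition}\label{prop:local}
Near an elliptic point there are coordinates $(w,x_1,x_2,x_3)$, and a polynomial $f(x_1,x_2,x_3)$ with an isolated critical point at $0$, such that:
\begin{enumerate}[noitemsep]
\item $\D$ is defined by $f$, and $\D_{sing}$ by the ideal $\sJ=(f_1,f_2,f_3)$;
\item $Rf=f$, where $R=\sum r_ix_i\partial_i$ and the weights appear in Table~\ref{tab:weights};
\item $Z=\partial_w$, and $\ps\equiv\partial_w\wedge R$ modulo $\sJ$.
\end{enumerate}
\end{proposition}

\begin{table}[ht]
\centering
\caption{Weights of the simple elliptic singularities~\cite{Saito74}}\label{tab:weights}
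\smallskip
\begin{tabular}{c|c|c}
Type & $(r_1,r_2,r_3)$ & Milnor number $m$\\ \hline
$\tE_6$ & $(1/3,\,1/3,\,1/3)$ & $8$\\
$\tE_7$ & $(1/4,\,1/4,\,1/2)$ & $9$\\
$\tE_8$ & $(1/6,\,1/3,\,1/2)$ & $10$
\end{tabular}
\end{table}

\begin{proof}
\emph{Step 1: quasi-homogeneity.} Choose coordinates centred at the point in which $Z=\partial_w$. The coefficients of $\ps$ and $\mu$ are then independent of $w$, and by changing $x$ we can arrange that $\mu=dw\wedge dx_1\wedge dx_2\wedge dx_3$. Put
\[
E=\{w,\cdot\}=\sum E_i\partial_i,\qquad B=\bigl(\{x_2,x_3\},\{x_3,x_1\},\{x_1,x_2\}\bigr).
\]
Both vanish at the origin. The equations $Z(w)=1$ and $Z(x_i)=0$ say that
\[
\dv E=1,\qquad \operatorname{curl}B=0.
\]
Hence $B=(f_1,f_2,f_3)$ for a function $f(x)$ with $f(0)=0$. The Jacobi identity for $w,x_1,x_2$ reads
\[
E(f_3)=(\partial_1E_1+\partial_2E_2)f_3-(\partial_3E_1)f_1-(\partial_3E_2)f_2,
\]
that is, $\partial_3(Ef)=(\dv E)f_3=f_3$. The same holds for the other indices, so $Ef=f$. The Pfaffian of $\ps$ is $\sum E_if_i=f$. Thus $f$ defines $\D$, and since $f\in\sJ$, the ideal $\sJ$ defines $\D_{sing}$. By normality, the critical point of $f$ is isolated. Note also that $\ps\equiv\partial_w\wedge E$ modulo $\sJ$. Using Theorem~\ref{thm:saito}, we now change $x$ so that $Rf=f$, with $0<r_1\le r_2\le r_3\le\frac12$.

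\emph{Step 2: the weights add up to one.} Since $(E-R)f=0$, \eqref{eq:koszul} gives
\begin{equation}\label{eq:ER}
E-R=\sum_{i,j}g_{ij}f_i\partial_j,\qquad g_{ij}=-g_{ji}.
\end{equation}
This proves the third statement. In the new coordinates, the right-hand side has divergence $\sum(\partial_jg_{ij})f_i$, which vanishes at the origin. The divergence of a vector field at one of its zeros does not depend on the volume form, so
\[
r_1+r_2+r_3=(\dv E)(0)=1.
\]

\emph{Step 3: the list of weights.} This is Saito's list~\cite{Saito74}, and it is quickly recovered. Because the critical point is isolated:
\begin{enumerate}[noitemsep,label=(\alph*)]
\item for each $i$, some monomial $x_i^kx_j$ with $k\ge1$ occurs in $f$, possibly with $j=i$, since otherwise the $x_i$-axis would be critical;
\item some monomial of $f$ does not involve $x_1$, since $x_1g$ is critical along $x_1=g=0$.
\end{enumerate}
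Suppose that $r_3<\frac12$. In (a) for $i=3$ we then have $k\ge2$, so $2r_3+r_1\le1$, which forces $r_2=r_3$. By (b), $1/r_3$ is an integer. As $\frac13\le r_3<\frac12$, all weights equal $\frac13$.

Suppose that $r_3=\frac12$. Then $r_1=\frac12-r_2$ and $\frac14\le r_2<\frac12$. By (a) for $i=2$, one of the equations $(k-1)r_2=\frac12$, $(k+1)r_2=1$, $kr_2=\frac12$ holds. Hence $1/r_2$ is an integer, and so it is $3$ or $4$.
\end{proof}

\begin{remark}
We will not need the full normal form of \cite[Theorem 4.5]{Pym}, but it also follows. By \eqref{eq:ER}, every term of $E-R$ has positive weight, since $f_i\partial_j$ has weight $1-r_i-r_j>0$ for $i\neq j$. The eigenvalues of $E$ at the origin are therefore the $r_i$. By the Poincar\'e--Dulac theorem, we can choose $x$ so that $E=R+N$, where $N$ acts nilpotently on the polynomials of each weight. Now $Ef=f$ forces $Rf=f$, so \eqref{eq:ER} applies again and gives $N=0$. Finally, $\dv_\mu R=1$ forces $\mu$ to have constant coefficient. Thus $\{w,x_i\}=r_ix_i$, and $\{x_1,x_2\}=\lambda f_3$ and cyclically, for a constant $\lambda\neq0$. It remains only to rescale $w$ and put $f$ in standard form.\qed
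\end{remark}

From now on, $(\X,\ps)$ is a compact purely elliptic fourfold and $\Y=(\D_{sing})_{red}$. In the coordinates above, $\Y$ is the $w$-axis and $Z=\partial_w$. So $\Y$ is a smooth curve with a global nonvanishing vector field, and each connected component $\Cv$ has genus one. The multiplicity $m(\Cv)$ of $\D_{sing}$ along $\Cv$ is the Milnor number of $f$, which equals $\prod(r_i^{-1}-1)$ by \cite{MO}. This gives the last column of Table~\ref{tab:weights}, and shows that the type is constant along $\Cv$. When $\X$ is Fano, Theorem~\ref{thm:GP} becomes
\begin{equation}\label{eq:class}
\sum_{\Cv}m(\Cv)\,[\Cv]=(c_1c_2-c_3)\cap[\X].
\end{equation}

\subsection{Curves of type \texorpdfstring{$\tE_8$}{E8}}

\begin{lemma}\label{lem:E8}
If $\Cv\subset\Y$ is a component of type $\tE_8$, then $\acan|_\Cv$ is the cube of a line bundle. In particular, its degree is divisible by three.
\end{lemma}

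\begin{proof}
For the weights $(\frac16,\frac13,\frac12)$ we have
\[
f=\alpha x_3^2+\beta x_2^3+\gamma x_1x_2x_3+(\text{terms of order at least four}),
\]
and $\alpha\beta\neq0$ by (a) above. The Hessian of the section $\ps^2$ thus has rank one along $\Cv$. Its kernel is a subbundle $\sN\subset\sT_\X|_\Cv$, given locally by $dx_3=0$.

Let $v\in\sN_p$, and let $\phi(t)$ be an arc in $\X$ with $\phi(0)=p$ and $\phi'(0)=v$. Then $x_3(\phi(t))=O(t^2)$, so
\[
f(\phi(t))=\beta\,dx_2(v)^3\,t^3+O(t^4).
\]
Therefore $v\mapsto\lim_{t\to0}t^{-3}\ps^2(\phi(t))$ is a well-defined cubic form on $\sN$ with values in $\acan|_\Cv$, and locally it is a nonvanishing multiple of $dx_2^3$. Its zero set is a subbundle $\sN'\subset\sN$ of corank one, and it induces an isomorphism $(\sN/\sN')^{\otimes3}\cong\acan|_\Cv$.
\end{proof}

\subsection{Curves of type \texorpdfstring{$\tE_6$}{E6}}

Along a component of type $\tE_6$, the polynomial $f$ is a homogeneous cubic. This leaves very little room for bivector fields tangent to $\D$.

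\begin{lemma}\label{lem:E6}
Suppose that $\X\subset\PP^n$ is Fano and that $\Y$ has $k$ components, all of type $\tE_6$. Suppose also that a dense subset of $\D$ is covered by lines in $\X$ that meet $\Y$ at two distinct points. Then the space of global bivector fields tangent to $\D$ has dimension at most $k$.
\end{lemma}

\begin{proof}
Let $\tau$ be tangent to $\D$, and let $\sI$ be the ideal of $\Y$. Locally $\sI=(x_1,x_2,x_3)$ and $\sJ\subset\sI^2$. For a function $u$, write $\tau(du,df)=3h_uf$. By Euler's identity, $\sum_i\bigl(\tau(du,dx_i)-h_ux_i\bigr)f_i=0$, so \eqref{eq:koszul} gives
\[
\tau(du,dx_i)\equiv h_ux_i \mod \sI^2\qquad(i=1,2,3).
\]
Taking $u=x_i$ and using skew-symmetry, we find that $h_{x_i}\in\sI$. Hence all the functions $\tau(dx_i,dx_j)$ lie in $\sI^2$, and
\[
\tau\equiv 3h_w\,\partial_w\wedge R\equiv 3h_w\,\ps \mod\sI^2.
\]
The class of $\ps$ is a nonvanishing section of the vector bundle $(\sI/\sI^2)\otimes\Lambda^2\sT_\X$ on $\Y$. The factors $3h_w|_\Y$ are therefore unique, and they glue to an element of $\HH^0(\Y,\sO_\Y)=\CC^k$ that depends linearly on $\tau$.

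Suppose that this element is zero, so that $\tau$ vanishes to order two along $\Y$. On a line $\Ln$ as in the statement, $\tau$ gives a section of $\Lambda^2\sT_{\PP^n}|_\Ln$ with two double zeros. That bundle is a sum of copies of $\sO_\Ln(2)$ and $\sO_\Ln(3)$, so the section is zero. Thus $\tau$ vanishes on the reduced divisor $\D$, and is a section of $\Lambda^2\sT_\X(-\D)\cong\Omega^2_\X$. A Fano manifold has no nonzero holomorphic two-forms, so $\tau=0$.
\end{proof}

\section{Classification on Fano fourfolds}\label{sec:fano}

We can now prove the theorem from the introduction:
\mainthm*

The second statement is proved in Section~\ref{sec:num}, the first in Section~\ref{sec:P4}, and the third in Section~\ref{sec:cubic}.

\subsection{Numerical constraints}\label{sec:num}

Recall that a nonconstant map from a curve of genus one to a projective space is given by a line bundle of degree at least two, and an embedding by one of degree at least three.

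\subsubsection*{Hypersurfaces}

Let $\X\subset\PP^5$ be smooth of degree $d\le3$, so that $d=1$ is the case of $\PP^4$, and let $H$ be the hyperplane class. From $c(\X)=(1+H)^6/(1+dH)$ we get $c_1c_2-c_3=(6d^2-36d+70)H^3$. Pairing \eqref{eq:class} with $H$ gives
\begin{equation}\label{eq:hyp}
\sum_\Cv m(\Cv)\deg\Cv=40,\ 44,\ 48\qquad\text{for }d=1,2,3.
\end{equation}
Each term is at least $8\cdot3=24$. So $\Y$ is connected, unless $d=3$ and $\Y$ consists of two cubic curves of type $\tE_6$. When $\Y$ is connected, $m(\Y)$ divides the total. None of $8$, $9$, $10$ divides $44$, and this excludes the quadric.

\subsubsection*{Products}

Let $\X=\PP^1\times\W$, where $\W\subset\PP^4$ is smooth of degree $d\le4$, and let $A$ and $B$ be the hyperplane classes of the two factors. From $c(\X)=(1+2A)(1+B)^5/(1+dB)$ we get
\[
c_1c_2-c_3=2(5-d)^2AB^2+(5d^2-25d+40)B^3.
\]
Since $A^2=B^4=0$ and $AB^3=d$, equation \eqref{eq:class} gives, for $d=1,2,3,4$,
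\begin{align*}
\sum_\Cv m(\Cv)\,(A\cdot\Cv)&=20,\ 20,\ 30,\ 80,\\
\sum_\Cv m(\Cv)\,(B\cdot\Cv)&=32,\ 36,\ 24,\ 8.
\end{align*}
No component is a fibre of $\X\to\W$, so $B\cdot\Cv\ge2$. This excludes $d=4$. Moreover, either $A\cdot\Cv\ge2$, or else $A\cdot\Cv=0$, in which case $\Cv$ embeds in $\W$ and $B\cdot\Cv\ge3$.

For $d\le3$ the first sum is less than $32$, so it has exactly one nonzero term. The multiplicity of that component divides $20$ or $30$, and is therefore $10$. The second sum is not divisible by $10$, so there must be another component. But then the second sum is at least $10\cdot2+8\cdot3=44$, a contradiction.

\subsection{Projective space}\label{sec:P4}

Let $\X=\PP^4$. By \eqref{eq:hyp}, the connected curve $\Y$ is a quartic of type $\tE_8$ or a quintic of type $\tE_6$. A quartic has anticanonical degree $20$, so it is excluded by Lemma~\ref{lem:E8}.

Hence $\Y$ is a quintic along which the equation of $\D$ vanishes to order three. That equation has degree $5<3+3$, so it vanishes on every secant line of $\Y$. A smooth quintic of genus one is not planar, and the secant variety of an irreducible nonplanar curve has dimension three~\cite[Lecture 11]{Harris}. Since $\D$ is irreducible, $\D=\Sec(\Y)$. As $\D$ is not a hyperplane, $\Y$ spans $\PP^4$, and so it is an elliptic normal quintic.

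Now $\ps$ and $q_{5,1}(\Y)$ are both nonzero bivector fields tangent to $\D$. By Lemma~\ref{lem:E6} with $k=1$, they are proportional. This proves the first statement.

\subsection{Cubic fourfolds}\label{sec:cubic}

Let $\X=\{P=0\}\subset\PP^5$ be a smooth cubic with a purely elliptic structure $\ps$. Neither $9$ nor $10$ divides $48$, so by Section~\ref{sec:num} all points of $\Y$ have type $\tE_6$, and $\Y$ has total degree six. Since $\acan\cong\sO_\X(3)$, the divisor $\D$ is cut out on $\X$ by a cubic form $Q$. We use the lifting argument of \cite[Lemma 5.5]{Pym} on one component at a time.

\begin{lemma}\label{lem:lift}
For each connected component $\Cv\subset\Y$, there is a constant $\lambda_\Cv$ such that $Q_\Cv=Q-\lambda_\Cv P$ vanishes to order three along $\Cv$ in $\PP^5$.
\end{lemma}

\begin{proof}
Let $\sI\subset\sO_{\PP^5}$ be the ideal of $\Cv$. Since $Q|_\X$ vanishes to order three along $\Cv$, we have $Q\equiv hP$ modulo $\sI^3$ for locally defined functions $h$. Because $\X$ is smooth, the class of $P$ in $(\sI/\sI^2)(3)$ is nonvanishing, so $h$ is unique modulo $\sI^2$. The functions $h$ therefore glue to a global section of $\sO_{\PP^5}/\sI^2$. Its restriction to the connected curve $\Cv$ is a constant $\lambda_\Cv$. Then $h-\lambda_\Cv$ is a global section of
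\[
\sI/\sI^2\subset\Omega^1_{\PP^5}|_\Cv\subset\sO_\Cv(-1)^{\oplus6},
\]
so it is zero.
\end{proof}

The second derivatives of $Q_\Cv$ are linear forms. Their common zero locus is a linear space $\Pi_\Cv$ containing $\Cv$, and $Q_\Cv$ is a polynomial in the linear forms that vanish on $\Pi_\Cv$. If $\dim\Pi_\Cv\ge3$, then $Q_\Cv$ involves at most two variables and is a product of linear forms. This is impossible, because $Q_\Cv$ cuts out the reduced and irreducible divisor $\D$ on $\X$. Hence $\Pi_\Cv$ is a plane, $\Cv$ is a plane cubic, and $Q_\Cv$ is a cubic in three linear forms.

It follows that $\Y$ has two components $\Cv$ and $\Cv'$. Being disjoint, they lie in different planes, so $Q_\Cv\neq Q_{\Cv'}$ and
\[
P=\frac{Q_\Cv-Q_{\Cv'}}{\lambda_{\Cv'}-\lambda_\Cv}=F(x_0,x_1,x_2)+G(y_0,y_1,y_2),
\]
where $F$ and $G$ are nonzero multiples of $Q_\Cv$ and $Q_{\Cv'}$. The six linear forms $x_i,y_j$ are independent, since the smooth cubic $\X$ is not a cone.

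Finally, $\D=\{F=G=0\}$ is the union of the lines joining $\Cv$ to $\Cv'$. By \eqref{eq:split}, the structures $\ps_{a,b}$ form a two-dimensional space of bivector fields tangent to $\D$, and by Lemma~\ref{lem:E6} with $k=2$ there are no others. Thus $\ps=\ps_{a,b}$, and $ab\neq0$ because the Pfaffian is nonzero. The converse is Proposition~\ref{prop:split}, so the proof of Theorem~\ref{thm:main} is complete.

\end{document}
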